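\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Growth sequences of groups without finite quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Growth sequence, direct power, Kan complex, property (T)}
\subjclass[2020]{20F05, 20F69, 55U10}

\begin{abstract}
We prove that the $n$-th direct power of a finitely generated group
without nontrivial finite quotients is generated by $O(\log\log n)$
elements. It follows that the growth sequence of every finitely
generated group is linear, logarithmic, or at most doubly logarithmic.
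This rules out most of the range in the problem of whether a growth
sequence can lie strictly between constant and logarithmic, and it
limits the rate in Wise's conjecture on direct powers of hyperbolic
groups. The proof patches together data given in the individual simple
quotients by means of simplicial homotopy theory.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $d(G)$ denote the least number of generators of a finitely generated
group $G$. The sequence
$$
d(G),\ d(G^2),\ d(G^3),\ \ldots
$$
is called the {\it growth sequence} of $G$. It was introduced by Wiegold
\cite{Wie} for finite groups and studied in general by Wiegold and
Wilson \cite{WW}; see also \cite{SW,QR,CF}. The sequence grows linearly
if $G$ is not perfect. It grows at most logarithmically if $G$ is
perfect, and at least logarithmically if $G$ has a nontrivial finite
quotient. This leaves the groups without nontrivial finite quotients.
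Among these, the infinite simple groups have bounded growth sequences
\cite{WW}. It is an old problem whether all of them do, and whether any
growth strictly between constant and logarithmic can occur (see
\cite{QR}). We show that only doubly logarithmic room is left.

\begin{thm}\label{main}
For every $m\in\mathbb N$ there is a constant $C$ with the following
property. Let $G$ be a nontrivial perfect group generated by $m$
elements, and let $q\le\infty$ be the least order of a nontrivial
quotient of $G$. Then for all $n\ge 3$,
$$
\frac{\log n}{\log q}\ \le\ d(G^n)\ \le\
C\left(\frac{\log n}{\log q}+\log\log n\right),
$$
where the fraction is read as $0$ if $q=\infty$.
\end{thm}

A finitely generated group without nontrivial finite quotients is
perfect, so the case $q=\infty$ reads as follows. Its consequences are
collected in Section 3.

\begin{cor}\label{loglog}
If a finitely generated group $G$ has no nontrivial finite quotients,
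then $d(G^n)=O(\log\log n)$.
\end{cor}

\begin{rem}
Corollary \ref{loglog} is a partial solution of the problem above: we do
not decide whether $d(G^n)$ must be bounded. We know of no published
bound for this class of groups that is smaller than every positive power
of $\log n$.

The main step is Theorem \ref{patch}. Its proof uses a group-theoretic
version of the polynomial simplices familiar from Karoubi--Villamayor
$K$-theory \cite{Ger}, and the discretized configuration spaces of
Abrams \cite{Abr}. The input for that theorem comes from property (T) of
$\Aut(F_k)$, proved in \cite{KNO,KKN}. The idea of applying this
property to random walks on generating tuples is due to Lubotzky and Pak
\cite{LP}; see \cite{MP} for infinite groups.
\end{rem}

\section{Proof of Theorem \ref{main}}

Throughout this section $G$ is a nontrivial perfect group with a fixed
generating tuple $s=(s_1,\ldots,s_m)$, and $\one$ is the $m$-tuple
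$(1,\ldots,1)$. Tuples are multiplied coordinatewise.

We say that a family $z_1,\ldots,z_n\in G^k$ has {\it multiplicity at
most $r$} if, for every nontrivial quotient $Q$ of $G$ and every
$\omega\in Q^k$, there are at most $r$ indices $i$ such that $z_i$ maps
to $\omega$. Most of the section is devoted to the following reduction.

\begin{thm}\label{patch}
Let $r\ge 2$. If there is a family $z_1,\ldots,z_n\in G^k$ of
multiplicity at most $r$, then
$$
d(G^n)\le d(G^r)+k+7m.
$$
\end{thm}

We need some terminology. A {\it $G$-group} is a group $\Lambda$ with a
given homomorphism $G\to\Lambda$, and a {\it $G$-homomorphism} is a
homomorphism compatible with the given ones. Elements of $G$ and their
images are denoted by the same letters. Let $A=A(\Lambda)$ be the normal
closure of the image of $G$ in $\Lambda$. It is generated by perfect
subgroups, so it is perfect. Note that $A(G)=G$.

For $x,y\in A^K$, let $N(x,y)$ be the normal closure in $\Lambda$ of the
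coordinates of $xy^{-1}$. We call $x$ and $y$ {\it separated} if
$N(x,y)=A$. Equivalently, they have distinct images in every quotient of
$\Lambda$ in which the image of $G$ is nontrivial. A family is separated
if every two of its members are. Any $G$-homomorphism takes separated
families to separated families.

A {\it polynomial} over $\Lambda$ in the variables $X_1,\ldots,X_K$ is
an element of the normal closure of the image of $G$ in
$\Lambda\ast F(X_1,\ldots,X_K)$. Substitution of a tuple $x\in A^K$ into
a polynomial $f$ gives an element $f(x)\in A$. The next two lemmas are a
form of the standard commutator argument for direct powers of perfect
groups (cf. \cite{WW}).

\begin{lem}\label{interp}
Let $x_1,\ldots,x_n\in A^K$ be separated and let $a_1,\ldots,a_n\in A$.
Then there is a polynomial $f$ with $f(x_i)=a_i$ for all $i$.
\end{lem}

\begin{proof}
For $n=1$ take a constant. Let $n\ge2$, and let $R\le A^n$ be the group
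of all tuples $(f(x_1),\ldots,f(x_n))$. Let $R_j\le R$ consist of the
tuples with trivial $j$-th coordinate. For $i\ne j$, the $i$-th
projection $R_{ij}$ of $R_j$ is normal in $\Lambda$, since polynomials
may be conjugated by elements of $\Lambda$. The polynomials
$[X_lx_{j,l}^{-1},a]$, $a\in A$, show that every coordinate of
$x_ix_j^{-1}$ centralizes $A$ modulo $R_{ij}$. Hence so does
$N(x_i,x_j)=A$. As $A$ is perfect, $R_{ij}=A$.

The iterated commutator of the subgroups $R_j$, $j\ne i$, is supported
on the $i$-th coordinate and projects onto $A$ there. Thus $R=A^n$.
\end{proof}

\begin{lem}\label{rank}
If $d(G^n)\le K$, then $G^K$ contains a separated family of $n$ tuples.
If $G^K$ contains such a family, then $d(G^n)\le K+m$.
\end{lem}

\begin{proof}
Given $K$ generators of $G^n$, let $x_i\in G^K$ be the tuple of their
$i$-th coordinates. If $i\ne j$ and $x_i,x_j$ have the same image in a
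quotient $Q$, then the corresponding epimorphism $G^n\to Q\times Q$
takes values in the diagonal, so $Q=1$. Conversely, by Lemma
\ref{interp}, evaluation at a separated family is an epimorphism
$G\ast F(X_1,\ldots,X_K)\to G^n$.
\end{proof}

For $1\le l\le K$, the group of polynomials in the variables other than
$X_l$ acts on $A^K$: a polynomial $f$ multiplies the $l$-th coordinate
of $x$ on the left by $f(x)$. Let $E_K(\Lambda)$ be the free product of
these $K$ groups. It acts on $A^K$, and both the group and the action
are functorial with respect to $G$-homomorphisms. Applying this to
quotients of $\Lambda$, we see that $E_K(\Lambda)$ takes separated
families to separated families.

\begin{lem}\label{trans}
Let $x_1,\ldots,x_n$ and $y_1,\ldots,y_n$ be separated families in
$A^K$. Then some element of $E_{K+2m}(\Lambda)$ takes $(x_i,\one,\one)$
to $(y_i,\one,\one)$ for all $i$.
\end{lem}

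\begin{proof}
We treat the points one at a time. Suppose that the $j$-th point is at
$(y_j,s,\one)$ for $j<i$ and at $(x_j,\one,\one)$ for $j\ge i$. We move
the $i$-th point along the route
$$
(x_i,\one,\one)\to(x_i,\one,s)\to(y_i,s,s)\to(y_i,s,\one),
$$
keeping all the others fixed. During the first and the third move, the
projections of the $n$ points to the first $K+m$ coordinates form a
separated family. So Lemma \ref{interp} provides polynomials in these
coordinates which perform the move. The second move is performed by
polynomials in the last $m$ coordinates, obtained from Lemma
\ref{interp} for the separated pair $\one,s$. When all points have been
treated, multiply the middle block by the constant tuple $s^{-1}$.
\end{proof}

We now join the members of a separated family by a path whose
non-adjacent edges are separated. The path winds around a square and
advances by one member of the family on each lap.

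\begin{lem}\label{spiral}
Suppose that $G^K$ contains a separated family of $r\ge2$ tuples, and
put $\ell=4(r-1)$. There are tuples $w_0,\ldots,w_\ell\in G^{K+4m}$ and,
for every $G$-group $\Lambda$, maps
$$
e_0,\ldots,e_{\ell-1}\colon A^m\to A^{K+4m}
$$
which commute with $G$-homomorphisms and have the following properties.
\begin{enumerate}
\item[(a)] $\{e_a(\one),e_a(s)\}=\{w_a,w_{a+1}\}$.
\item[(b)] If $|a-b|\ge2$, then $e_a(u)$ and $e_b(v)$ are separated for
all $u,v\in A^m$.
\end{enumerate}
\end{lem}

\begin{proof}
Append $2m$ trivial coordinates to the given tuples and call the results
$c_0,\ldots,c_{r-1}$. By Lemma \ref{trans} there is
$\psi\in E_{K+2m}(G)$ such that $\psi c_h=c_{h+1}$ for $0\le h\le r-2$.
Write $\psi$ as a product of polynomials, and write each of these as a
product of conjugates of the elements $s_l^{\pm1}$. For $u\in A^m$,
define $\psi_u\in E_{K+2m}(\Lambda)$ by replacing each $s_l^{\pm1}$ with
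$u_l^{\pm1}$ and keeping the conjugators. Then $\psi_\one=1$, and
$\psi_s$ is the image of $\psi$.

For $0\le h\le r-2$ put
\begin{align*}
e_{4h}(u)&=(u,\one,\psi_uc_h), & w_{4h}&=(\one,\one,c_h),\\
e_{4h+1}(u)&=(s,u,c_{h+1}), & w_{4h+1}&=(s,\one,c_{h+1}),\\
e_{4h+2}(u)&=(u,s,c_{h+1}), & w_{4h+2}&=(s,s,c_{h+1}),\\
e_{4h+3}(u)&=(\one,u,c_{h+1}), & w_{4h+3}&=(\one,s,c_{h+1}),
\end{align*}
and let $w_\ell=(\one,\one,c_{r-1})$. Property (a) is clear.

To prove (b), pass to a quotient in which the image of $G$ is
nontrivial. There $s\ne\one$ and the tuples $c_h$ are distinct. Suppose
that $e_a(u)=e_b(v)$ and $|a-b|\ge2$. If $b\equiv a+2\pmod 4$, the first
two blocks give $s=\one$. If $b\equiv a\pmod4$, they give $u=v$; since
$\psi_u$ acts bijectively, the third block then identifies two of the
$c_h$. In the remaining case we may assume by symmetry that
$b\equiv a+1\pmod4$. The first two blocks force $e_a(u)=w_{a+1}$ and
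$e_b(v)=w_b$. Since $b\ne a+1$, the equality $w_{a+1}=w_b$ again
identifies two of the $c_h$. Each case is contradictory.
\end{proof}

We use two standard facts about simplicial sets; see
\cite[\S\S 7, 16--18]{May}. As usual, $[p]=\{0,\ldots,p\}$, and $|Z|$ is
the geometric realization of $Z$.
\begin{enumerate}
\item[(K1)] The orbit of a vertex under an action of a simplicial group
is a Kan complex. Indeed, a simplicial group is a Kan complex, and its
map onto the orbit is a principal fibration, hence a surjective Kan
fibration.
\item[(K2)] Let $Z$ be a Kan complex and let $g\colon|\Delta^p|\to|Z|$
be a continuous map whose restriction to the boundary is the realization
of a simplicial map. Then $g$ is homotopic, relative to the boundary, to
the realization of a simplicial map $\Delta^p\to Z$. Indeed, $Z$ is a
strong deformation retract of the singular complex of $|Z|$.
\end{enumerate}
For a nonempty subset $\sigma\subseteq[p]$, we denote the corresponding
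face of $\Delta^p$ by $\Delta^\sigma$.

\begin{lem}\label{carrier}
Let $Z$ be a simplicial set. Suppose that a Kan subcomplex $Z_\sigma$ is
given for every nonempty $\sigma\subseteq[p]$, and that
$Z_\sigma\subseteq Z_{\sigma'}$ whenever $\sigma\subseteq\sigma'$. If
there is a continuous map $g\colon|\Delta^p|\to|Z|$ with
$g(|\Delta^\sigma|)\subseteq|Z_\sigma|$ for all $\sigma$, then $Z$ has a
$p$-simplex whose $\sigma$-face lies in $Z_\sigma$ for all $\sigma$.
\end{lem}

\begin{proof}
We make $g$ simplicial one skeleton at a time. Suppose it is the
realization of a simplicial map on the $(j-1)$-skeleton. By (K2), on
each $j$-face $\Delta^\sigma$ it is homotopic to such a realization,
inside $|Z_\sigma|$ and relative to the boundary. Extend these
homotopies over the remaining faces in order of increasing dimension. By
the homotopy extension property, the extension over $\Delta^{\sigma'}$
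can be taken inside $|Z_{\sigma'}|$. The new map satisfies the
hypothesis and is simplicial on the $j$-skeleton.
\end{proof}

\begin{proof}[Proof of Theorem \ref{patch}]
Put $K=d(G^r)$. By Lemma \ref{rank}, $G^K$ contains a separated family
of $r$ tuples, and it suffices to find $y_1,\ldots,y_n\in G^{K+6m}$ such
that the tuples $(z_i,y_i)$ are separated. In any single simple quotient
the $z_i$ fall into classes of size at most $r$, and the members of a
class can be told apart by the $r$ tuples at our disposal. We shall
interpolate between these choices.

\smallskip
{\it Step 1. A partition of unity.} Let $\pi_0,\ldots,\pi_p$ be all the
partitions of $\{1,\ldots,n\}$ into blocks of size at most $r$. Put
$N_{ij}=N(z_i,z_j)$. Let $J_\alpha$ be the intersection of the subgroups
$N_{ij}$ over all pairs $i,j$ lying in different blocks of $\pi_\alpha$;
an empty intersection is $G$.

We claim that $J_0J_1\cdots J_p=G$. Otherwise, as $G$ is finitely
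generated, all the $J_\alpha$ have trivial image in some simple quotient
$Q$. This quotient is perfect. Equality of the images of the $z_i$ in
$Q^k$ defines a partition, which by hypothesis is one of the
$\pi_\alpha$. If $i,j$ lie in different blocks of $\pi_\alpha$, then
$N_{ij}$ maps onto $Q$. So does the iterated commutator of all these
$N_{ij}$, and hence so does $J_\alpha$. This is a contradiction.

We can therefore write
\begin{equation}\label{unity}
s=b_0b_1\cdots b_p,\qquad b_\alpha\in (J_\alpha)^m.
\end{equation}

\smallskip
{\it Step 2. Polynomial simplices.} For $j\ge0$ let
$$
\Lambda_j=G\ast F(t_1,\ldots,t_j),
$$
where each $t_i$ is an $m$-tuple of free variables. In $\Lambda_j$ we
also write $t_0=\one$ and $t_{j+1}=s$. A nondecreasing map
$\theta\colon[j']\to[j]$ defines a $G$-homomorphism
$\theta^*\colon\Lambda_j\to\Lambda_{j'}$ by
\begin{equation}\label{face}
\theta^*(t_i)=t_{i'},\qquad i'=\#\{h\in[j']:\theta(h)<i\}.
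\end{equation}
The formula also holds for $i=0$ and $i=j+1$, and it is compatible with
composition because $\theta(h)<i$ if and only if $h<i'$. By
functoriality, the sets $Y_j=A(\Lambda_j)^{K+6m}$ form a simplicial set
$Y$. The groups $E_{K+6m}(\Lambda_j)$ form a simplicial group $E$ acting
on $Y$.

Let $B\subseteq\{1,\ldots,n\}$ with $1\le|B|\le r$. Consider the
families $(x_i,\one,\one)_{i\in B}$, where $(x_i)_{i\in B}$ is separated
in $A(\Lambda_j)^{K+4m}$. By Lemma \ref{trans} they lie in a single
orbit of the diagonal action of $E_j$ on $Y_j^B$. Since $|B|\le r$, one
such family has all its coordinates in $G$, and it serves for every $j$.
So these orbits form a simplicial subset $O_B\subseteq Y^B$, which is
the orbit of a vertex. By (K1), $O_B$ is a Kan complex. Every simplex of
$O_B$ is a separated family, and for $B'\subseteq B$ the projection
$Y^B\to Y^{B'}$ takes $O_B$ into $O_{B'}$.

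For a partition $\pi$ with blocks of size at most $r$, put
$$
O(\pi)=\prod_{B\in\pi}O_B\subseteq Y^n.
$$
This is a Kan complex, and $O(\pi)\subseteq O(\pi')$ if $\pi'$ refines
$\pi$.

\smallskip
{\it Step 3. Contractible spaces mapping to $O(\pi)$.} Since $G$ is
perfect, each $s_l$ is a product of commutators $[U(s),g]$, where $U$ is
a word and $g\in G$. Replacing every $U(s)$ by $U(t_1)$, we get a tuple
$\tau\in A(\Lambda_1)^m$ whose two faces are $\one$ and $s$.

Take $\ell$, $w_a$ and $e_a$ from Lemma \ref{spiral}. By part (a), the
edge $(e_a(\tau),\one,\one)$ of $Y$ joins $(w_a,\one,\one)$ to
$(w_{a+1},\one,\one)$. Let $P$ be the simplicial set with vertices
$0,\ldots,\ell$ and with one nondegenerate edge between $a$ and $a+1$,
oriented in the same way as that edge of $Y$. Then $|P|=[0,\ell]$, and
we have a simplicial map $\gamma\colon P\to Y$. It sends each
$j$-simplex of the closed edge $[a,a+1]$ to $(e_a(u),\one,\one)$ for
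some $u\in A(\Lambda_j)^m$.

Let $D(\pi)$ be the set of all $\xi\in[1,\ell-1]^n$ such that
$$
\lceil\xi_i\rceil<\lfloor\xi_{i'}\rfloor
\quad\text{whenever $i<i'$ lie in the same block of $\pi$.}
$$
Clearly $D(\pi)\subseteq D(\pi')$ if $\pi'$ refines $\pi$. The space
$D(\pi)$ is nonempty because $r\le\ell-1$. It is contractible: for each
block $i_1<i_2<\cdots$, slide $\xi_{i_1}$ down to $1$, then slide
$\xi_{i_2}$ down to $2$, and so on.

The space $D(\pi)$ is the union of the products
$\prod_i[\lfloor\xi_i\rfloor,\lceil\xi_i\rceil]$ over $\xi\in D(\pi)$,
so it is the realization of a simplicial subset of $P^n$. If $i<i'$ lie
in the same block, the two corresponding factors are contained in the
edges $[a,a+1]$ and $[a',a'+1]$, where $a=\lceil\xi_i\rceil-1$ and
$a'=\lfloor\xi_{i'}\rfloor\ge a+2$. By Lemma \ref{spiral}(b), $\gamma^n$
takes this simplicial subset into $O(\pi)$. Thus
\begin{equation}\label{DO}
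|\gamma^n|\big(D(\pi)\big)\subseteq|O(\pi)|.
\end{equation}

\smallskip
{\it Step 4. Patching.} For nonempty $\sigma\subseteq[p]$, let
$\pi_\sigma$ be the coarsest common refinement of the partitions
$\pi_\alpha$, $\alpha\in\sigma$. The spaces $D(\pi_\sigma)$ are
contractible and increase with $\sigma$. By induction on faces, there is
a continuous map $|\Delta^p|\to|P^n|$ taking each $|\Delta^\sigma|$ into
$D(\pi_\sigma)$. By (\ref{DO}) and Lemma \ref{carrier}, there is a
simplex
$$
\Phi=(\Phi_1,\ldots,\Phi_n)\in Y_p^n
$$
whose $\sigma$-face lies in $O(\pi_\sigma)$ for every $\sigma$. Define a
$G$-homomorphism $\e\colon\Lambda_p\to G$ by
$\e(t_h)=b_0\cdots b_{h-1}$, and put $y_i=\e(\Phi_i)$.

Fix $i\ne j$. We must show that $(z_i,y_i)$ and $(z_j,y_j)$ are
separated, that is, $N_{ij}N(y_i,y_j)=G$. Let $\sigma$ be the set of all
$\alpha$ such that $i$ and $j$ lie in the same block of $\pi_\alpha$.
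For $\alpha\notin\sigma$ we have $J_\alpha\le N_{ij}$, so $b_\alpha$ is
trivial modulo $N_{ij}$. If $\sigma$ is empty, then $N_{ij}=G$ by
(\ref{unity}).

Otherwise, let $\theta\colon[p']\to[p]$ be the increasing map with image
$\sigma$. Define a $G$-homomorphism $\e'\colon\Lambda_{p'}\to G$ by
$\e'(t_h)=b_{\theta(0)}\cdots b_{\theta(h-1)}$ for $1\le h\le p'$. By
(\ref{unity}) and (\ref{face}), both $\e(t_h)$ and $\e'\theta^*(t_h)$
are congruent modulo $N_{ij}$ to the ordered product of those $b_\alpha$
with $\alpha\in\sigma$ and $\alpha<h$. Hence
\begin{equation}\label{congr}
\e\equiv\e'\theta^*\pmod{N_{ij}}.
\end{equation}
The indices $i$ and $j$ lie in the same block of $\pi_\sigma$, so
$\theta^*\Phi_i$ and $\theta^*\Phi_j$ are separated. Their images under
$\e'$ are therefore separated in $G^{K+6m}$. By (\ref{congr}) these
images agree with $y_i$ and $y_j$ modulo $N_{ij}$, which gives
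$N_{ij}N(y_i,y_j)=G$.
\end{proof}

It remains to produce families of small multiplicity. Let $q$ be as in
Theorem \ref{main}. Since $G$ is perfect, $q\ge60$.

\begin{lem}\label{walk}
Let $k=\max\{5,m+1\}$. There are $\beta\in(0,1)$ and $n_0$, depending
only on $m$, such that for every $n\ge n_0$ there is a family
$z_1,\ldots,z_n\in G^k$ of multiplicity at most
$\max\{n^\beta,\,n/\sqrt q\}$.
\end{lem}

\begin{proof}
The group $\Aut(F_k)$ has property (T), by \cite{KNO} for $k=5$ and by
\cite{KKN} for $k\ge6$. Take a finite symmetric generating set of this
group, and add equally many copies of the identity to obtain a list
$\varphi_1,\ldots,\varphi_M$. The average
$\mu=\frac1M\sum_i\varphi_i$ acts as a positive operator in every
unitary representation. By property (T), there is $\rho\in(1/M,1)$ such
that its norm is at most $\rho$ in every unitary representation without
nonzero invariant vectors.

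For any group $Q$, the group $\Aut(F_k)$ acts on $Q^k=\Hom(F_k,Q)$, and
these actions commute with homomorphisms of groups. Put
$x=(s_1,\ldots,s_m,1,\ldots,1)\in G^k$ and $L=\lfloor\log_Mn\rfloor$.
Consider the list of the $M^L$ tuples
$\varphi_{i_1}\cdots\varphi_{i_L}x$.

Let $Q$ be a nontrivial quotient of $G$, and let $\Omega\subseteq Q^k$
be the orbit of the image $\bar x$ of $x$. Nielsen moves can place any
element of $Q$ in coordinate $m+1$, so $|\Omega|\ge|Q|\ge q$. The
invariant vectors of $\ell^2(\Omega)$ are constant functions. Splitting
them off, we see that the proportion of our list which maps to a given
$\omega\in\Omega$ is
$$
\langle\mu^L\delta_{\bar x},\delta_\omega\rangle
\le\rho^L+\frac1{|\Omega|}\le\rho^{-1}n^{-\eta}+\frac1q,
$$
where $\eta=-\log_M\rho\in(0,1)$.

Repeat the list $\lceil n/M^L\rceil\le 2n/M^L$ times and keep the first
$n$ entries. The resulting family has multiplicity at most
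$$
2n\big(\rho^{-1}n^{-\eta}+q^{-1}\big)
\le\max\{4\rho^{-1}n^{1-\eta},\,4n/q\}.
$$
Since $q\ge16$, we may take $\beta=1-\eta/2$ and any $n_0$ with
$n_0^{\eta/2}\ge4\rho^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $G$ has a quotient $Q$ of finite order $q$, then by Lemma \ref{rank}
the set $Q^{d(G^n)}$ has at least $n$ elements. This is the lower bound.

For the upper bound, take $k$, $\beta$ and $n_0$ from Lemma \ref{walk},
and enlarge $n_0$ so that $n_0^\beta\ge2$. For $n\ge n_0$ put
$r(n)=\lfloor\max\{n^\beta,n/\sqrt q\}\rfloor$. Then $2\le r(n)<n$, and
Theorem \ref{patch} gives
$$
d(G^n)\le d(G^{r(n)})+k+7m.
$$
Iterate this inequality until the exponent drops below $n_0$. At that
point $mn_0$ generators suffice.

Each step decreases $\log\log n$ by at least $\log(1/\beta)$, or
decreases $\log n$ by at least $\frac12\log q$. The exponent stays at
least $2$, and $\log\log2>-1$. So there are at most
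$(1+\log\log n)/\log(1/\beta)$ steps of the first kind. There are at
most $2\log n/\log q$ steps of the second kind, and none if $q=\infty$.
All the constants depend only on $m$, and the theorem follows.
\end{proof}

\section{Applications}

\paragraph{\bf A gap between growth types.}
Theorem \ref{main} shows that a large range of rates does not occur for
any finitely generated group.

\begin{cor}
For every finitely generated group $G$, exactly one of the following
holds.
\begin{enumerate}
\item[(a)] $G$ is not perfect, and $d(G^n)=\Theta(n)$.
\item[(b)] $G$ is perfect and has a nontrivial finite quotient, and
$d(G^n)=\Theta(\log n)$.
\item[(c)] $G$ has no nontrivial finite quotient, and
$d(G^n)=O(\log\log n)$.
\end{enumerate}
In particular, a growth sequence which is $o(\log n)$ is
$O(\log\log n)$.
\end{cor}

\begin{proof}
If $G$ is not perfect, it maps onto a group of prime order, so
$n\le d(G^n)\le nd(G)$. The trivial group falls under (c), and all other
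groups are covered by Theorem \ref{main}.
\end{proof}

Cases (a) and (b) are classical \cite{Wie,WW}. The new estimate is (c).
It excludes, for instance, growth of order $(\log n)^c$ for every
$0<c<1$, and of order $(\log\log n)^c$ for every $c>1$.

\medskip
\paragraph{\bf Direct powers of hyperbolic groups.}
Wise \cite{Wise} conjectured that $d(G^n)\to\infty$ for every nontrivial
hyperbolic group $G$. If $G$ is residually finite, this holds at a rate
which is at least logarithmic. Kapovich--Wise \cite{KW} and
Ol'shanski{\u\i} \cite{Ols} proved that if some hyperbolic group is not
residually finite, then some nontrivial hyperbolic group has no
nontrivial finite quotients. Hyperbolic groups that are not residually
finite are constructed in the recent preprints \cite{OAI,LM}. These
results, which are used nowhere else in this paper, combine with
Corollary \ref{loglog} to give the following.

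\begin{cor}
There is an infinite hyperbolic group $G$ such that
$d(G^n)=O(\log\log n)$.
\end{cor}

Thus either Wise's conjecture is false, or some hyperbolic group has an
unbounded growth sequence of at most doubly logarithmic growth.

\medskip
\paragraph{\bf Bounded growth sequences.}
By Lemma \ref{rank}, bounding a growth sequence amounts to finding many
tuples of fixed length that stay distinct in every nontrivial quotient.
Theorem \ref{patch} shows that a bounded number of coincidences is
harmless.

\begin{cor}
A nontrivial finitely generated perfect group $G$ has a bounded growth
sequence if and only if there are $k$ and $r$ such that $G^k$ contains
arbitrarily large finite families of multiplicity at most $r$.
\end{cor}

\begin{proof}
Necessity follows from Lemma \ref{rank}, since separated families have
multiplicity at most $1$. Sufficiency follows from Theorem \ref{patch}.
\end{proof}

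The double logarithm in Theorem \ref{main} appears because Lemma
\ref{walk} gives multiplicity $n^\beta$ rather than a constant. We do
not know whether this loss is necessary.

\begin{quest}
Is there a finitely generated group whose growth sequence has order
exactly $\log\log n$? Can such a group be hyperbolic?
\end{quest}

\end{document}
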